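\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{\bf Total variation universality of Gibbs measures\\ in mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
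We compare the disorder-averaged law of finitely many replicas in a mixed $p$-spin model with the same law under Gaussian disorder. Let the couplings have mean zero, unit variance and a finite fourth moment. We prove that the total variation distance tends to zero if the third moment, the external field or the $2$-spin coefficient vanishes. This holds at all temperatures and without perturbation, and it covers the Sherrington--Kirkpatrick model with Bernoulli couplings. The condition is also necessary at high temperature, and at any temperature if the field is large. The proof rests on the Ghirlanda--Guerra identities of all orders, which we obtain uniformly over test functions for every mixture and every disorder with finite variance.

\medskip\noindent\emph{Keywords:} Mixed $p$-spin models; Universality; Total variation; Ghirlanda--Guerra identities; Multi-overlaps

\medskip\noindent\emph{Mathematics Subject Classification:} 82D30, 60K35, 82B44
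\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks whether finitely many samples from a mean-field spin glass reveal that its couplings are not Gaussian. The main case is the Sherrington--Kirkpatrick (SK) model at low temperature, where the known answers require four matching moments or a change in the Hamiltonian.

Let $\xi_\bi$, for $\bi\in[N]^p=\{1,\dots,N\}^p$ and $p\ge2$, be independent copies of a random variable $\xi$. We always assume that $\E\xi=0$ and $\E\xi^2=1$. On $\Sigma_N=\{-1,1\}^N$, set
\begin{equation}\label{H}
H(\sigma)=\sum_{\bi}b_\bi\xi_\bi\sigma_\bi+h\sum_{i=1}^N\sigma_i,\qquad b_\bi=\frac{\beta_p}{N^{(p-1)/2}},\quad \sigma_\bi=\sigma_{i_1}\cdots\sigma_{i_p}\quad(\bi\in[N]^p),
\end{equation}
where $h\in\R$ and $0<\sum_p2^p\beta_p^2<\infty$. Put $\theta(x)=\sum_p\beta_p^2x^p$. We write $\la\cdot\ra$, or $\la\cdot\ra_\xi$, for the average over independent replicas $\sigma^1,\sigma^2,\dots$ from the Gibbs measure $e^H/Z$. Their multi-overlaps are
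\[
R_{\ell_1,\dots,\ell_k}=\frac1N\sum_{i=1}^N\sigma_i^{\ell_1}\cdots\sigma_i^{\ell_k}.
\]
With $g$ denoting standard Gaussian disorder, the quantity we study is
\[
d_{N,n}=\sup_{F:\Sigma_N^n\to[-1,1]}\big|\E\la F\ra_\xi-\E\la F\ra_g\big|.
\]
If $d_{N,n}\to0$ for every $n$, then limit laws for functions of finitely many replicas, on any scale, pass from $g$ to $\xi$.

Universality of the free energy was proved by Talagrand \cite{T02} for Bernoulli couplings, by Carmona and Hu \cite{CH} under a third moment assumption, and by Chatterjee \cite{Cha} under finite variance. Auffinger and W.-K. Chen \cite{AC} showed that $d_{N,n}\to0$ if four moments of $\xi$ match those of $g$, or if $\beta_2=\beta_3=0$ and $\E|\xi|^3<\infty$. Y.-T. Chen \cite{Chen} then obtained three results. Under two moments, he proved the Ghirlanda--Guerra identities \cite{GG} of order $p$ when $\beta_p\ne0$, and weak universality of spin distributions in generic models. Under three matching moments and a finite fourth moment, he proved total variation universality after adding a diluted Viana--Bray Hamiltonian and taking iterated limits along subsequences. He asked whether the SK model itself needs four matching moments, and in particular what happens for Bernoulli couplings. Recently Pei \cite{Pei} bounded $d_{N,n}$ by $C(\E\la R_{1,2}^2\ra_g+1/N)$ for the critical zero-field SK model with bounded symmetric couplings. A bound of this form gives convergence only when the overlap tends to zero.

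Our main result, Theorem~\ref{thm:TV}, answers Chen's question for all temperatures, fields and mixtures. It states that if $\E\xi^4<\infty$, then
\begin{equation}\label{main}
h\,\beta_2\,\E\xi^3=0\quad\Longrightarrow\quad\lim_{N\to\infty}d_{N,n}=0\quad\text{for all }n.
\end{equation}
Thus three matching moments suffice without any dilution, and two suffice at zero field. Theorem~\ref{thm:fail} proves the converse of \eqref{main} when $\theta''(1)\le(1+|h|)/250$. In particular, for any fixed mixture with $\beta_2\neq0$, universality holds for every $h$ if and only if $\E\xi^3=0$. Two questions are not settled here: whether the converse holds at all parameters, and whether the finiteness of $\E\xi^4$ can be relaxed.

Chen showed that the unmatched fourth moment contributes a sum of squared multi-overlaps, which has to cancel against every test function. We obtain this cancellation from the Ghirlanda--Guerra identities of all orders. For Gaussian even models and test functions of the overlaps, these identities are due to Aronow and Lopatto \cite{AL}, who also proved that the overlap converges to the Parisi measure. We need them for non-Gaussian couplings, for odd interactions, and uniformly over all test functions, so we give a separate proof (Theorem~\ref{thm:GG}). It removes the condition $\beta_p\ne0$ from Chen's first result, and leads to his second result without genericity (Theorem~\ref{thm:weak}). The proof uses the log-concavity of Gaussian disorder given a Gibbs sample, which also appears in Boursier and Mourrat \cite{BM}. It also uses large local fields to separate overlap levels, as is done in a different way in \cite{AL}.

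\paragraph{Organization of the paper.} Section~\ref{sec:GG} proves the identities, and Section~\ref{sec:weak} derives the limiting spin distributions. The cancellation of multi-overlaps is proved in Section~\ref{sec:multi}. Section~\ref{sec:TV} contains \eqref{main} and its converse. The Taylor estimates used throughout are collected in Section~\ref{sec:IBP}. Constants $C$ never depend on $N$ or on the test function $F$.

\section{Ghirlanda--Guerra identities of all orders}\label{sec:GG}

Call the model \emph{symmetric} if $h=0$ and $\beta_p=0$ for all odd $p$. Set $Q_{a,b}=|R_{a,b}|$ in the symmetric case and $Q_{a,b}=R_{a,b}$ otherwise.

We use the following facts about Gaussian disorder \cite{T06,P14,ACu,Pbook}. The limit of $N^{-1}\E\log Z$ is the minimum, over probability measures $\zeta$ on $[0,1]$, of the Parisi functional
\[
\Phi_\zeta(0,h)-\frac12\int_0^1s\theta''(s)\zeta([0,s])\,ds .
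\]
The function $\Phi_\zeta(0,\cdot)$ is even, $C^2$ and strictly convex. The minimizer $\mu$ is unique. The functional is jointly continuous in $\zeta$ and $\beta$, so $\mu$ is continuous in $\beta$. If every $\beta_p$ is nonzero, the law of $R_{1,2}$ converges to $\mu$ \cite[Section~3.7]{Pbook}.

The limiting free energy is convex in $h$, and at each point it is touched from above by a $C^2$ function. It is therefore differentiable, with derivative $m_*=\partial_x\Phi_\mu(0,h)$, and $m_*\ne0$ if $h\neq0$. Gaussian concentration of $\log Z$ and the Chernoff bound then give, for each $\vep>0$ and large $N$,
\begin{equation}\label{mag}
\E\la\one\{|R_1-m_*|>\vep\}\ra_g\le e^{-c(\vep)N},\qquad c(\vep)>0.
\end{equation}

Fix $\beta$ and $h$. A \emph{system} is a choice of the law of $\xi$ and of coefficients $\beta^N$, to be used in \eqref{H} in place of $\beta$, such that $\sum_p2^p(\beta^N_p-\beta_p)^2\to0$. The \emph{reference system} has $\xi=g$ and $\beta^N=\beta$. The definitions of $Q$ and $\mu$ always refer to $(\beta,h)$.

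\begin{thm}\label{thm:GG}
In every system, for all $n\ge1$ and all continuous $f:[-1,1]\to\R$,
\[
\lim_{N\to\infty}\sup_{F:\Sigma_N^n\to[-1,1]}\Big|\E\la Ff(Q_{1,n+1})\ra-\frac1n\E\la F\ra\int f\,d\mu-\frac1n\sum_{\ell=2}^n\E\la Ff(Q_{1,\ell})\ra\Big|=0.
\]
\end{thm}

For the rest of this section, fix $p$ with $\beta_p\ne0$, taking $p$ odd if possible. We attach marks $u\in\{0,1\}^N$ to the first replica, and write $\omega=(\sigma^1,u)\in\mathcal A^N$, where $\mathcal A=\{-1,1\}\times\{0,1\}$. For functions $w=w_N:\mathcal A^{p-1}\to\R$ that are bounded uniformly in $N$, and for $\tau\in\Sigma_N$, define
\[
L_i^w=\frac{\beta_p}{N^{(p-1)/2}}\sum_{\bj\in[N]^{p-1}}\xi_{(i,\bj)}w(\omega_\bj),\qquad c^w(\omega,\tau)=\frac1{N^{p-1}}\sum_{\bj\in[N]^{p-1}}w(\omega_\bj)\tau_\bj .
\]
Here $\omega_\bj=(\omega_{j_1},\dots,\omega_{j_{p-1}})$. We write $L_i^0$ when $w(\omega_\bj)=\sigma^1_\bj$, a choice that does not involve the marks. Let
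\[
\psi_{x,y}(z)=(1+e^{y-xz})^{-1}.
\]
A \emph{marking} is a choice of $\psi_0=\psi_{x_0,y_0}$ with $x_0\ge0$. Given the disorder and the replicas, the marks are independent and $u_i=1$ with probability $\psi_0(L_i^0)$. This randomness is included in $\la\cdot\ra$.

\begin{lem}\label{lem:SA}
Fix a marking and $w$. Let $\phi:\mathcal A\times\R^2\to\R$ have bounded derivatives of orders $1,2,3$, and set $T=\sum_i\phi(\omega_i,L_i^0,L_i^w)$. There are bounded numbers $a_N$, the same for all systems, such that $\E\la|T/N-a_N|\ra\to0$.
\end{lem}

\begin{proof}
The first two steps concern the reference system.

\step1 We show that $T$ concentrates given $\omega$, and that its conditional mean varies slowly with $\omega$. Represent the disorder by a finite-dimensional standard Gaussian vector $g$ whose coordinates include the $p$-spin couplings. This is possible because the rest of $H$ is a Gaussian vector indexed by $\Sigma_N$. Then
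\[
H(\sigma)=g\cdot e(\sigma)+h\sum_i\sigma_i,\qquad e(\sigma)\cdot e(\sigma')=N\theta(\sigma\cdot\sigma'/N),
\]
and $L^0=A^0_\omega g$, $L^w=A^w_\omega g$ for matrices with $N$ rows. Different rows involve disjoint sets of couplings. So if $\omega$ and $\omega'$ differ at $k$ sites, both families of matrices satisfy
\[
\|A_\omega\|\le C,\qquad\|A_\omega-A_{\omega'}\|\le C\sqrt{k/N}.
\]

The law $\gamma_\omega$ of $g$ given $\omega$ has density proportional to $e^{l_\omega}$ with respect to the Gaussian measure, where
\[
l_\omega=H(\sigma^1)-\log Z+\sum_i\Big[u_i(x_0L_i^0-y_0)-\log\big(1+e^{x_0L_i^0-y_0}\big)\Big].
\]
This function is concave in $g$. Hence $\gamma_\omega$ satisfies the Poincar\'e, logarithmic Sobolev and Talagrand transport inequalities with the Gaussian constants \cite{BGL}. Let $\bar T(\omega)=\int T\,d\gamma_\omega$. Since $T$ is $C\sqrt N$-Lipschitz in $g$,
\begin{equation}\label{herbst}
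\int e^{\lambda(T-\bar T(\omega))}d\gamma_\omega\le e^{C\lambda^2N},\qquad\lambda\in\R.
\end{equation}

Next, the gradient
\[
\nabla l_\omega=e(\sigma^1)-\nabla\log Z+x_0(A^0_\omega)^{\mathsf T}\big(u-\psi_0(A^0_\omega g)\big)
\]
has norm at most $C\sqrt N$. So does the mean $\int g\,d\gamma_\omega=\int\nabla l_\omega\,d\gamma_\omega$. The covariance of $\gamma_\omega$ is at most the identity. It follows that $\int|Ag|^2d\gamma_\omega\le CN\|A\|^2$ for every matrix $A$ with $N$ rows, and in particular $|\bar T|\le CN$. The term $\nabla\log Z$ does not depend on $\omega$, and $|e(\sigma)-e(\sigma')|^2\le4\theta'(1)k$ if $\sigma,\sigma'$ differ at no more than $k$ sites. The transport and logarithmic Sobolev inequalities therefore give
\[
W_2(\gamma_\omega,\gamma_{\omega'})^2\le\int|\nabla l_\omega-\nabla l_{\omega'}|^2d\gamma_{\omega'}\le Ck.
\]
For fixed $g$, the difference $|T(g,\omega)-T(g,\omega')|$ is at most $Ck$ plus the sum over the two families of $C\sqrt N|(A_\omega-A_{\omega'})g|+C\sqrt k|A_\omega g|$. Combining these bounds,
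\begin{equation}\label{holder}
|\bar T(\omega)-\bar T(\omega')|\le C\sqrt{Nk}.
\end{equation}

\step2 Say that a sequence of random variables \emph{concentrates} if, for each $\vep>0$, it lies within $\vep$ of a fixed deterministic sequence except with exponentially small probability. The function $\bar T$ is invariant under permutations of sites. By \eqref{holder} and \eqref{herbst}, if the empirical measure of $(\omega_i)_{i\le N}$ concentrates, then so do $\bar T/N$ and $T/N$.

For $x_0=0$, the empirical measure concentrates by \eqref{mag} and Hoeffding's inequality. Hence $N^{-1}\sum_i\one\{\sigma_i^1=s\}\psi_{x,y}(L_i^0)$ concentrates for all $x,y$ and $s=\pm1$. These averages do not involve the marks. A second use of Hoeffding's inequality shows that the empirical measure concentrates for every marking. Thus $\bar T/N$ concentrates around some bounded sequence $a_N$.

\step3 Put
\[
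\Lambda_N=N^{-1}\E\log\big\la2\cosh\big(\lambda(T-Na_N)\big)\big\ra,\qquad\lambda>0.
\]
In the reference system, Jensen's inequality, \eqref{herbst} and Step~2 give
\[
\limsup_N\Lambda_N\le C\lambda^2+\max\{\lambda\vep,\,C\lambda-c(\vep)\}.
\]
This is at most $2\lambda\vep$ if $\lambda$ is small enough in terms of $\vep$.

In a general system, $N\Lambda_N$ is the expectation of $\log\sum_{\omega,\pm}\exp(l_\omega\pm\lambda(T-Na_N))$, which is regular in the sense of Section~\ref{sec:IBP}. By Lemma~\ref{lem:IBP}, replacing $\xi$ by $g$ changes $\Lambda_N$ by $o(1)$. Replacing $\beta^N$ by $\beta$ also changes it by $o(1)$, because the expected maximum of the absolute difference of the two Gaussian Hamiltonians is $o(N)$. Finally, $\lambda\E\la|T/N-a_N|\ra\le\Lambda_N$ by Jensen's inequality.
\end{proof}

The next lemma says that, at sites where $L_i^w$ is very large, the spin of another replica follows the sign of $c^w$.

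\begin{lem}\label{lem:align}
Fix a marking, $w$ and $\vep>0$. There is $\psi=\psi_{x,y}$, with $x>0$, such that the following holds. The numbers $\delta_N$ given by Lemma~\ref{lem:SA} for $\sum_i\psi(L_i^w)$ satisfy $\liminf\delta_N>0$, and in every system
\[
\limsup_{N\to\infty}\E\Big\la\big|\,|c^w|-c^wS\,\big|(\omega,\sigma^2)\Big\ra\le\vep,\qquad\text{where}\quad S(\omega,\tau)=\frac1{N\delta_N}\sum_i\psi(L_i^w)\tau_i.
\]
\end{lem}

\begin{proof}
Fix a site $i$, and write $L=L_i^w$, $\tau=\sigma^2$ and $c=c^w(\omega,\tau)$. In this proof, $C$ does not depend on $x$, $y$ or the system. The logarithm of the probability of $(\omega,\tau)$ given the disorder has derivative at most $C|b_\bi|$ in absolute value with respect to $\xi_\bi$.

\step1 If $\chi$ and its first three derivatives are bounded, Lemma~\ref{lem:IBP} gives
\[
|\E\la L\chi(L)\ra|\le C\,\E\la|\chi(L)|+|\chi'(L)|\ra+o(1).
\]
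The choice $\chi=\tanh$ shows that $\E\la|L|\ra\le C$ for large $N$. So for $y\ge0$,
\begin{equation}\label{low}
\E\la\psi(L)\ra\ge\tfrac12\psi(-2C)\ge c_xe^{-y},\qquad c_x>0.
\end{equation}
The choice $\chi=\psi^2$ gives $\E\la L\psi(L)^2\ra\le K\E\la\psi(L)^2\ra+o(1)$ with $K=C(1+2x)$. Since $\psi(z)\le e^{xz-y}$, we obtain
\begin{equation}\label{up}
\E\la\psi(L)^2\ra\le\E\la(K+1-L)\psi(L)^2\ra+o(1)\le C_xe^{-2y}+o(1).
\end{equation}

\step2 Let $\tau'$ be $\tau$ with the spin at $i$ reversed, and put
\[
\Delta=\tfrac12\big(H(\tau)-H(\tau')\big)=h\tau_i+\sum_{\bi\in\J}b_\bi\xi_\bi\tau_\bi.
\]
Here $\J$ consists of the tuples containing $i$ an odd number of times, and $\sum_\J b_\bi^2\le C$. We have $\la e^{-2\Delta}\ra=1$ and $\Delta\ge-e^{-2\Delta}$. Since $\omega$ and $\tau$ are independent given the disorder,
\[
\E\la\psi(L)\one\{c\tau_i<0\}\Delta\ra\ge-\E\la\psi(L)\ra.
\]
Apply Lemma~\ref{lem:IBP} to the left side. Derivatives of the probability weights contribute at most $C\E\la\psi(L)\ra$, while $\sum_\J b_\bi\tau_\bi\,\partial L/\partial\xi_\bi=\beta_p^2c\tau_i+o(1)$. Therefore
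\[
\beta_p^2\,\E\la\psi'(L)(c\tau_i)_-\ra\le C\E\la\psi(L)\ra+o(1).
\]
As $\psi'=x(\psi-\psi^2)$, it follows that
\[
\E\la\psi(L)(c\tau_i)_-\ra\le\frac Cx\E\la\psi(L)\ra+C\E\la\psi(L)^2\ra+o(1).
\]
By site symmetry, $\E\la\psi(L)\ra=\delta_N+o(1)$. In view of \eqref{low} and \eqref{up}, we can choose $x$ and then $y$ so that the right side is at most $\vep\delta_N/2+o(1)$. To conclude, apply Lemma~\ref{lem:SA} to the first term in
\[
|c|-cS=|c|\Big(1-\frac1{N\delta_N}\sum_i\psi(L_i^w)\Big)+\frac2{N\delta_N}\sum_i\psi(L_i^w)(c\tau_i)_-.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GG}]
Let $K=K_N(\omega,\tau)$ be uniformly bounded functions, which may depend on the disorder. Call $K$ \emph{admissible} if there are numbers $k_N$ such that, for every system and every $n$,
\begin{equation}\label{adm}
\sup_{F:\Sigma_N^n\to[-1,1]}\Big|\E\Big\la F\Big(\sum_{\ell=2}^nK(\omega,\sigma^\ell)-nK(\omega,\sigma^{n+1})+k_N\Big)\Big\ra\Big|\longrightarrow0.
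\end{equation}
The case $n=1$, $F=1$ shows that we may take $k_N$ to be $\E\la K(\omega,\sigma^2)\ra$ in the reference system. Constants are admissible, and so are linear combinations of admissible functions. Moreover, $K$ is admissible if for every $\vep>0$ some admissible $K'$ satisfies $\limsup_N\E\la|K-K'|(\omega,\sigma^2)\ra\le\vep$ in every system.

\step1 We show that $|c^w|$ is admissible for every marking and every $w$. By Lemma~\ref{lem:align}, it is enough to treat $K=c^wS$. Lemma~\ref{lem:IBP} gives, uniformly in $F$,
\[
\E\Big\la\frac FN\sum_i\psi(L_i^w)L_i^w\Big\ra=\beta_p^2\E\la FU\ra+\beta_p^2\delta_N\E\Big\la F\Big(\sum_{\ell=2}^nK(\omega,\sigma^\ell)-nK(\omega,\sigma^{n+1})\Big)\Big\ra+o(1).
\]
Here, with $\overline{w^2}=N^{-(p-1)}\sum_\bj w(\omega_\bj)^2$,
\[
U=\frac{\overline{w^2}}N\sum_i\psi'(L_i^w)+\frac{c^w(\omega,\sigma^1)}N\sum_i\psi(L_i^w)\Big(\sigma_i^1+x_0\big(u_i-\psi_0(L_i^0)\big)\Big).
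\]
Both $\overline{w^2}$ and $c^w(\omega,\sigma^1)$ are polynomials in the empirical measure of $\omega$. By Lemma~\ref{lem:SA}, we can replace $U$ and $N^{-1}\sum_i\psi(L_i^w)L_i^w$ by deterministic numbers that do not depend on the system. This proves \eqref{adm}.

\step2 We show that $f(Q_{1,2})$ is admissible for every continuous $f$. This property does not involve the marks, so we may choose the marking freely. For $t\in[-1,1]$, we take
\[
w(\omega_\bj)=(\sigma^1_{j_1}-tv_{j_1})v_{j_2}\cdots v_{j_{p-1}},
\]
with $v_j$ specified below. Writing $R=R_{1,2}$ and $s=N^{-1}\sum_jv_j\sigma^2_j$, Step~1 says that
\begin{equation}\label{st}
|s|^{p-2}|R-ts|\quad\text{is admissible.}
\end{equation}

If $h\ne0$, take $v_j=1/m_*$. Then $s\to1$ in probability by \eqref{mag} and Lemma~\ref{lem:SA}. Hence $|R-t|$ is admissible. These functions span a dense subspace of $C([-1,1])$.

Now let $h=0$. Apply Lemma~\ref{lem:align} with $x_0=0$ to the fields $L_i^0$, for which $c^w=R^{p-1}$. Use the resulting $\psi$ as the marking $\psi_0$, and take $v_j=u_j/\delta_N$. The marks are conditionally independent, so $s-S\to0$ in $L^2$. Consequently $s$ is bounded, $|s|\le1+o(1)$ in probability, and
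\begin{equation}\label{signs}
\limsup_N\E\big\la\big|\,|R|^{p-1}-R^{p-1}s\,\big|\big\ra\le\vep.
\end{equation}
Set $f_t(x)=|x-t|-|t|(1-x)$, and consider the continuous function
\[
\Gamma(R,s)=|s|^{p-2}\big(|R-ts|-|t|\,|R-s|\big)-f_t(Q_{1,2}).
\]
It vanishes at every point of $[-1,1]^2$ where $|R|^{p-1}=R^{p-1}s$. Indeed, if $R=0$, both terms are zero. If $R\neq0$ and $p$ is odd, then $s=1$ and $Q_{1,2}=R$. If $R\ne0$ and $p$ is even, then $s=\sgn R$; our choice of $p$ means that the model is symmetric, so $Q_{1,2}=|R|$.

By compactness and \eqref{signs}, $\limsup_N\E\la|\Gamma|\ra$ is arbitrarily small if $\vep$ is small, uniformly over systems. So \eqref{st} shows that $f_t(Q_{1,2})$ is admissible. Since $f_{-1}(x)=2x$, the functions $f_t$ and the constants again span a dense subspace.

\step3 It remains to identify $k_N$ for $K=f(Q_{1,2})$. Replace each vanishing coefficient $\beta_r$ by $\eta2^{-r}$. For fixed $\eta>0$, the Gaussian overlap law converges to the corresponding Parisi measure, and this measure tends to $\mu$ as $\eta\to0$. Letting $\eta=\eta_N\to0$ slowly, we obtain a system in which the law of $Q_{1,2}$ converges to $\mu$. Now \eqref{adm} with $n=1$ gives $k_N\to\int f\,d\mu$.
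\end{proof}

\section{Weak limits of spin distributions}\label{sec:weak}

The result of this section extends \cite[Theorem~3.1]{Chen} from generic models to all models.

\begin{thm}\label{thm:weak}
For every $\beta$ and $h$, the joint law of $(\sigma_i^\ell)_{i,\ell}$ and $(R_{a,b})_{a,b}$ under $\E\la\cdot\ra$ converges in the sense of finite-dimensional distributions. The limit does not depend on the law of $\xi$.
\end{thm}

We first describe how one more replica is added in the limit. Consider a system in which $\beta_p^N=0$ whenever $\beta_p=0$, and functions $F_N:\Sigma_N^n\to[-1,1]$. Pass to a subsequence along which $F_N$ and all multi-overlaps converge jointly in law. Denote the limits by $F$ and $R_{\ell_1,\dots,\ell_k}$. For $m\ge n$, let $\F_m$ be generated by $F$ and the multi-overlaps of the first $m$ replicas. When no test function is needed, we take $n=1$ and $F_N=0$. Write $R^{(m)}=(R_{a,b})_{a,b\le m}$ and $Q[a_1,\dots,a_j]=(Q_{a_r,a_s})_{r,s\le j}$, noting that $Q_{a,a}=1$.

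Since Theorem~\ref{thm:GG} is uniform in the test function,
\begin{equation}\label{cond}
\operatorname{Law}(Q_{a,m+1}\mid\F_m)=\frac1m\Big(\mu+\sum_{\ell\le m,\,\ell\ne a}\delta_{Q_{a,\ell}}\Big),\qquad a\le m.
\end{equation}
In particular, $Q\ge0$. Panchenko's theorem \cite{P13} states that an exchangeable positive semidefinite array satisfying the Ghirlanda--Guerra identities for all bounded functions is ultrametric. We apply it to $(R_{a,b})$, or to $(R_{a,b}^2)$ in the symmetric case, and get
\[
Q_{a,b}\ge\min\{Q_{a,c},Q_{b,c}\}\quad\text{almost surely.}
\]
Finally, set $c_m(\ell)=1$ for $\ell\le m$, $c_m(m+1)=-m$, and $c_m(\ell)=0$ for $\ell>m+1$.

\begin{lem}\label{lem:add}
{\rm(a)} For each bounded Borel function $K$ of $(j+1)\times(j+1)$ matrices, $j\ge1$, there is a bounded Borel function $\widehat K$, depending only on $K$ and $\mu$, such that for all $m\ge n$ and $a_1,\dots,a_j\le m$,
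\[
\E\Big[\sum_\ell c_m(\ell)K(Q[a_1,\dots,a_j,\ell])\,\Big|\,\F_m\Big]=\widehat K(Q[a_1,\dots,a_j]).
\]
{\rm(b)} The conditional law of $R^{(m+1)}$ given $\F_m$ is a function of $R^{(m)}$. This function is determined by $\mu$ and by whether the model is symmetric.
\end{lem}

\begin{proof}
\step1 We prove (a). Fix $A=Q[a_1,\dots,a_j]$, and regard $K$ as a function of the vector $x=(Q_{a_r,\ell})_{r\le j}$. Put $v^r(y)=(\min\{y,A_{r,s}\})_{s\le j}$ and $d_r=\max_{s<r}A_{r,s}$. We claim that
\begin{equation}\label{tree}
K(x)=K(v^1(x_1))+\sum_{r=2}^j\one\{x_r>d_r\}\big[K(v^r(x_r))-K(v^r(d_r))\big].
\end{equation}
Let $P_r=v^s(x_s)$, where $s$ is the first index maximizing $x_1,\dots,x_r$. Ultrametricity gives $P_j=x$. If $x_r\le d_r$, it gives $x_s\ge x_r$ for some $s<r$, and so $P_r=P_{r-1}$. If $x_r>d_r$, it gives $x_s=A_{r,s}$ for all $s<r$, and so $P_{r-1}=v^r(d_r)$ and $P_r=v^r(x_r)$. Thus \eqref{tree} is a telescoping sum.

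Each term in \eqref{tree} has the form $f(Q_{a_r,\ell})$, with $f$ determined by $A$ and $K$. By \eqref{cond},
\[
\E\Big[\sum_\ell c_m(\ell)f(Q_{a_r,\ell})\,\Big|\,\F_m\Big]=f(1)-\int f\,d\mu.
\]
This proves (a). Taking $(a_1,\dots,a_j)=(1,\dots,m)$ also gives (b) with $Q$ in place of $R$. Only the signs in the symmetric case remain.

\step2 In the symmetric case, we show that $R_{1,2}R_{1,3}R_{2,3}\ge0$. For Gaussian disorder this is proved in \cite{AL}. Here we need no test function. Put $r=Q_{1,2}$ and $q=Q_{2,3}$. For $m\ge3$, let $E_m$ be the event that $0<r\le q$, and that $Q_{1,a}=r$ and $Q_{a,b}=q$ for all distinct $a,b\in\{2,\dots,m\}$. By ultrametricity and exchangeability, it suffices to prove the inequality on $E_3$.

On $E_m$, there are $j=m-1+\one\{r=q\}$ indices $a\le m$ with $Q_{2,a}\ge q$. The event $E_{m+1}$ is obtained from $\{Q_{2,m+1}\ge q\}$ by removing the $j$ disjoint subevents $\{Q_{a,m+1}>q\}$. So \eqref{cond} gives
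\[
\P(E_{m+1}\mid\F_m)=\frac{\mu(\{q\})+(j-1)\mu([0,q])}m\quad\text{on }E_m.
\]
This is a function of $(r,q)$, and it is almost surely positive because $q$ has law $\mu$. Hence the conditional probability $\pi$ that $R_{1,2}R_{1,3}R_{2,3}<0$, given $(r,q)$ and $E_m$, does not depend on $m$.

On $E_m$, the matrix
\[
\big(\sgn(R_{1,a}R_{1,b})(R_{a,b}-R_{1,a}R_{1,b})\big)_{2\le a,b\le m}
\]
is positive semidefinite. An off-diagonal entry equals $-q-r^2$ if $R_{1,a}R_{1,b}R_{a,b}<0$, and $q-r^2$ otherwise. By the Schur product theorem, the sum of the $k$-th powers of the entries is nonnegative. For odd $k$, exchangeability therefore yields
\[
\frac1{m-2}+(q-r^2)^k-\pi(q+r^2)^k\ge0.
\]
Letting $m\to\infty$ and then $k\to\infty$ gives $\pi=0$.

\step3 If $Q_{a,m+1}$ and $Q_{b,m+1}$ are positive, then $Q_{a,b}>0$, and Step~2 shows that $R_{a,m+1}R_{b,m+1}$ has the sign of $R_{a,b}$. So $R^{(m)}$ and $(Q_{a,m+1})_{a\le m}$ determine $(R_{a,m+1})_{a\le m}$ up to one overall sign. That sign is conditionally uniform, by the symmetry $\sigma^{m+1}\mapsto-\sigma^{m+1}$.
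\end{proof}

We pass from overlaps to spins by the cavity method, following \cite{Pspin} and \cite[Section~3]{Chen}. Fix $k$ and write $\sigma=(\epsilon,\rho)\in\Sigma_k\times\Sigma_{N-k}$. Let $\la\cdot\ra'$ be the Gibbs average for the part of $H$ that involves only $\rho$. This is a system on $N-k$ sites, with coefficients $\beta_p(1-k/N)^{(p-1)/2}$. We write $\vec\epsilon$ and $\vec\rho$ for the first $n$ replicas.

\begin{lem}\label{lem:cav}
For every $n,k$ and $\vep>0$, there are an integer $M\geq n$ and continuous functions $\Psi_{\vec\epsilon}$, not depending on the law of $\xi$, such that
\[
\limsup_{N\to\infty}\sup_{F:\Sigma_N^n\to[-1,1]}\Big|\E\la F\ra-\sum_{\vec\epsilon\in\Sigma_k^n}\E\big\la F(\vec\epsilon,\vec\rho)\Psi_{\vec\epsilon}(R^{(M)})\big\ra'\Big|\le\vep.
\]
\end{lem}

\begin{proof}
The sum of $b_\bi^2$ is $O(1/N)$ over tuples with at least two entries in $[k]$, and $O(1)$ over tuples with exactly one. By Lemma~\ref{lem:IBP}, we may delete the former couplings and make the latter Gaussian. Thus, uniformly in $F$,
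\[
\E\la F\ra=\E\frac{\sum_{\vec\epsilon}\big\la F\exp\sum_{\ell\le n}\sum_{i\le k}\epsilon_i^\ell(z_i(\rho^\ell)+h)\big\ra'}{\big(\big\la\prod_{i\le k}2\cosh(z_i(\rho)+h)\big\ra'\big)^n}+o(1).
\]
Here the $z_i$ are independent Gaussian fields with covariance $\theta'(\rho\cdot\rho'/N)$. Truncating the $z_i$ at a large level changes the ratio by an arbitrarily small amount in expectation, uniformly in $N$ and $F$. The average in the denominator then lies in a compact subset of $[1,\infty)$, on which we approximate $x^{-n}$ by a polynomial. Express powers of this average using further replicas, and integrate out the $z_i$. The result is a continuous function of finitely many overlaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:add}(b) and induction on $m$, the overlap array under $\E\la\cdot\ra'$ has only one subsequential limit, and it does not depend on $\xi$. Apply Lemma~\ref{lem:cav} to products of a function of $\vec\epsilon$ and a continuous function of $R^{(n)}$, and let $\vep\to0$.
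\end{proof}

\section{Cancellation of multi-overlaps}\label{sec:multi}

As in \cite{Chen}, for a function $F$ of $n$ replicas let
\[
\D_\bi F=\Big(\sum_{\ell\le n}\sigma^\ell_\bi-n\sigma_\bi^{n+1}\Big)F,
\]
viewed as a function of $n+1$ replicas. Then the $k$-th derivative of $\la F\ra$ in $\xi_\bi$ is $b_\bi^k\la\D_\bi^kF\ra$. For $p\ge2$,
\begin{equation}\label{Dsum}
\frac1{N^p}\sum_{\bi\in[N]^p}\D_\bi^kF=F\sum_{\ell_1,\dots,\ell_k}c_n(\ell_1)c_{n+1}(\ell_2)\cdots c_{n+k-1}(\ell_k)\,R_{\ell_1,\dots,\ell_k}^p.
\end{equation}
For generic Gaussian models, $p=2$, $k\in\{3,4\}$ and $F$ a fixed product of spins, the following statement is \cite[Proposition~3.2]{Chen}.

\begin{prop}\label{prop:cancel}
Let $n,k\ge1$ and $p\ge2$, with $p$ even if the model is symmetric. Then
\[
\lim_{N\to\infty}\sup_{F:\Sigma_N^n\to[-1,1]}\Big|\frac1{N^p}\sum_{\bi\in[N]^p}\E\la\D_\bi^kF\ra\Big|=0.
\]
\end{prop}

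\begin{proof}
Choose any $F_N$, and pass to a subsequential limit as in Section~\ref{sec:weak}.

\step1 We show that $X=R_{1,\dots,j}$ is a function of $R^{(j)}$, for every $j$. For generic models, the dependence of spin distributions on overlaps is studied in \cite{Pspin,AJ}.

Use one cavity site and $j$ replicas. Along a further subsequence, the multi-overlaps under $\E\la\cdot\ra'$ have a limit law $\P'$, and $(\vec\epsilon,X,R^{(j)})$ under $\E\la\cdot\ra$ has a limit law $\P$. By Lemma~\ref{lem:add}(b), under $\P'$ the variables $X$ and $R^{(M)}$ are conditionally independent given $R^{(j)}$. So Lemma~\ref{lem:cav} provides functions $\bar\Psi_{\vec\epsilon}(R^{(j)})=\E'[\Psi_{\vec\epsilon}(R^{(M)})\mid R^{(j)}]$ such that
\[
\Big|\E\phi(\vec\epsilon,X,R^{(j)})-\sum_{\vec\epsilon}\E'\big[\phi(\vec\epsilon,X,R^{(j)})\bar\Psi_{\vec\epsilon}(R^{(j)})\big]\Big|\le\vep.
\]
This holds for all continuous $\phi$ with $|\phi|\le1$, and hence for all Borel $\phi$ with $|\phi|\le1$. The sum is unchanged if $\phi$ is averaged over $X$ using $\P'(X\in\cdot\mid R^{(j)})$. Since $\vep$ is arbitrary, so is $\E\phi$. Therefore $X$ and $\vec\epsilon$ are conditionally independent given $R^{(j)}$ under $\P$. On the other hand, site symmetry gives $X=\E[\epsilon^1\cdots\epsilon^j\mid X,R^{(j)}]$. Thus $X=\E[\epsilon^1\cdots\epsilon^j\mid R^{(j)}]$.

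\step2 We show that there is a bounded Borel function $K$ such that
\begin{equation}\label{sync}
R^p_{\ell_1,\dots,\ell_k}=K(Q[\ell_1,\dots,\ell_k])\quad\text{almost surely, for all }\ell_1,\dots,\ell_k.
\end{equation}
For distinct indices in a nonsymmetric model, this is Step~1 and exchangeability. In the symmetric case, reversing any of the replicas preserves the law of $R^{(j)}$ and the value of $X^p$. So $X^p$ is a function of $R^{(j)}$ that is almost surely invariant under these reversals. By Step~2 of Lemma~\ref{lem:add} and ultrametricity, some reversal takes $R^{(j)}$ to $Q[1,\dots,j]$. Hence $X^p$ is a function of $Q[1,\dots,j]$.

For general indices, deleting a pair $\ell_r,\ell_s$ with $r\ne s$ and $Q_{\ell_r,\ell_s}=1$ does not change the left side of \eqref{sync}. Here the empty multi-overlap is $1$. Once no such pair is left, the remaining indices are distinct. This procedure is determined by the matrix $Q[\ell_1,\dots,\ell_k]$, so \eqref{sync} follows.

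\step3 Insert \eqref{sync} into the limit of the expectation of \eqref{Dsum}. Condition on $\F_{n+k-1}$ and sum over $\ell_k$. By Lemma~\ref{lem:add}(a), this replaces $K$ by $\widehat K(Q[\ell_1,\dots,\ell_{k-1}])$. Repeat for $\ell_{k-1},\dots,\ell_2$. We are left with a function of $Q[\ell_1]=1$, that is, with a constant. Since $\sum_\ell c_n(\ell)=0$, the limit is zero.
\end{proof}

\section{Universality and its failure in total variation}\label{sec:TV}

In this section we assume $\E\xi^4<\infty$, and write $\kappa_3=\E\xi^3$ and $\kappa_4=\E\xi^4-3$. The following is our main theorem.

\begin{thm}\label{thm:TV}
Suppose that $\E\xi=0$, $\E\xi^2=1$, $\E\xi^4<\infty$ and $h\beta_2\E\xi^3=0$. Then $\lim_{N\to\infty}d_{N,n}=0$ for every $n\ge1$.
\end{thm}

\begin{proof}
\step1 Suppose first that $\beta_2\kappa_3=0$. Let $\E_t$ refer to i.i.d.\ couplings with law $t\operatorname{Law}(\xi)+(1-t)\operatorname{Law}(g)$, and put
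\[
M_{p,k}(t)=N^{-p}\sum_{\bi\in[N]^p}\E_t\la\D_\bi^kF\ra.
\]
The sums of $|b_\bi|^3$ and $b_\bi^4$ over $[N]^p$ are $|\beta_p|^3N^{(3-p)/2}$ and $\beta_p^4N^{2-p}$. By Lemma~\ref{lem:mix}, uniformly in $t$ and $|F|\le1$,
\[
\frac d{dt}\E_t\la F\ra=\frac{\kappa_3\beta_2^3}6\sqrt N\,M_{2,3}(t)+\frac{\kappa_3\beta_3^3}6M_{3,3}(t)+\frac{\kappa_4\beta_2^4}{24}M_{2,4}(t)+o(1).
\]
The first term is zero. For each $t$, the other two tend to zero uniformly in $F$ by Proposition~\ref{prop:cancel}; note that the model is not symmetric if $\beta_3\ne0$. Dominated convergence in $t$ completes this case.

\step2 Now suppose that $h=0$. Let $s_\bi$ be independent uniform signs. Step~1 applies to the couplings $s_\bi\xi_\bi$, so it suffices to compare these with $\xi_\bi$. Put $J_\bi=b_\bi\xi_\bi\one\{|b_\bi\xi_\bi|\le1\}$. The probability that some $J_\bi$ differs from $b_\bi\xi_\bi$ is at most $\sum_\bi b_\bi^4\E[\xi^4;|b_\bi\xi|>1]=o(1)$. So we may work with the truncated variables. They satisfy, uniformly in $\bi$,
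\[
|\E J_\bi|+\E|J_\bi|^5=o(b_\bi^4),\qquad\E J_\bi^2\le b_\bi^2,\qquad\E|J_\bi|^3\le C|b_\bi|^3.
\]

Let $\E_t$ now refer to the model in which, independently for each $\bi$, the coefficient of $\sigma_\bi$ is $J_\bi$ with probability $t$ and $s_\bi J_\bi$ otherwise. For an arbitrary function $F$ of $n$ replicas, let $f_\bi(y)$ be $\E_t\la F\ra$ with this coefficient set to $y$. Changing one coefficient within $[-1,1]$ changes the probabilities of $n$ replicas by a factor of at most $e^{4n}$. Hence
\[
|f_\bi^{(j)}(y)|\le C\E_t\la|F|\ra,\qquad |y|\le1,\quad j\le5.
\]
Bounds of this kind are used in \cite{T02,Pei}. The even moments of $J_\bi$ and $s_\bi J_\bi$ agree, so Taylor's formula gives
\[
\E f_\bi(J_\bi)-\E f_\bi(s_\bi J_\bi)=\tfrac16\E J_\bi^3\;\E_t\la\D_\bi^3F\ra+o(b_\bi^4)\,\E_t\la|F|\ra.
\]
We used here that $f_\bi'''(0)=\E_t\la\D_\bi^3F\ra+O(b_\bi^2)\E_t\la|F|\ra$. Sum over $\bi$, and apply \eqref{Dsum} for each $p$ together with $|R_{a,b,c}|^p\le R_{a,b,c}^2$. This yields
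\begin{equation}\label{skew}
\Big|\frac d{dt}\E_t\la F\ra\Big|\le C\sqrt N\sum_{a,b,c\le n+3}\E_t\la|F|R_{a,b,c}^2\ra+o(1)\,\E_t\la|F|\ra,
\end{equation}
uniformly in $t$ and $F$.

\step3 Each $R_{a,b,c}$ has the law of $R_1$ or of $R_{1,2,3}$. We bound these using Lata{\l}a's argument \cite[Section~1.4]{Tbook}. For $\lambda\ge0$, set
\[
U(t,\lambda)=\E_t\big\la e^{\lambda NR_1^2}+e^{\lambda NR_{1,2,3}^2}\big\ra.
\]
From \eqref{skew} and the inequality $ye^{\lambda x}\le xe^{\lambda x}+ye^{\lambda y}$ for $x,y\ge0$, we get
\[
\partial_tU\le CN^{-1/2}\partial_\lambda U+U
\]
for large $N$. Consequently $U(t,\frac14-CtN^{-1/2})\le e\,U(0,\frac14)$.

At $t=0$ the couplings are symmetric and there is no field. The averaged law of the replicas is then unchanged when all of them are multiplied, site by site, by the same vector of signs. So $NR_1$ and $NR_{1,2,3}$ are each distributed as a sum of $N$ independent uniform signs, and $U(0,\frac14)\le2\sqrt2$. It follows that $\E_t\la R_{a,b,c}^2\ra\le C/N$ for all $t$. For $|F|\le1$, the right side of \eqref{skew} is therefore $o(1)$.
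\end{proof}

We turn to the converse. A nonzero third moment moves the multi-overlaps by an amount of order $N^{-1/2}$. In the range of parameters below, this is also the order of their fluctuations.

\begin{thm}\label{thm:fail}
Suppose that $\E\xi=0$, $\E\xi^2=1$, $\E\xi^4<\infty$ and $h\beta_2\E\xi^3\ne0$. If $\theta''(1)\le(1+|h|)/250$, then $\liminf_{N\to\infty}d_{N,n}>0$ for some $n$.
\end{thm}

\begin{proof}
Let $z$ be standard Gaussian. By the intermediate value theorem, there is $q\in(0,1)$ such that $q=\E\tanh^2Y$, where $Y=h+z\sqrt{\theta'(q)}$. Put $q_k=\E\tanh^kY$. Since $h\neq0$, we have $q_3\ne0$. Write $\sigma=(\epsilon,\rho)$ with $\epsilon=\sigma_1$, let $R^-$ denote multi-overlaps with the term $i=1$ omitted, and set
\[
\epsilon_{[k]}=\epsilon^1\cdots\epsilon^k,\qquad X_k=R^-_{1,\dots,k}-q_k,\qquad V_k=\E\la X_k^2\ra.
\]
Steps 1--3 apply to Gaussian disorder as well.

\step1 We make two interpolations. First apply Lemma~\ref{lem:mix} to the tuples containing site $1$. For bounded $F$, it gives
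\begin{equation}\label{row}
\frac d{dt}\E_t\la F\ra=\frac{\kappa_3\beta_2^3}{3\sqrt N}\cdot\frac1N\sum_{j\ge2}\E_t\la\D_{(1,j)}^3F\ra+O(1/N).
\end{equation}
At $t=0$, delete the tuples containing site $1$ more than once. This costs $O(1/N)$ by Lemma~\ref{lem:IBP}. The spin $\epsilon$ then sees the field $h+z_1(\rho)$, where $z_1$ is Gaussian with covariance $\theta'(R^-_{1,2})$. Let $\nu_s$ be the averaged Gibbs expectation when $z_1(\rho)$ is replaced by $\sqrt s\,z_1(\rho)+\sqrt{1-s}\sqrt{\theta'(q)}\,z$. The right side of \eqref{row} is at most $CN^{-1/2}\E_t\la|F|\ra+C/N$ in absolute value. Applying this bound first to $|F|$ and then to $F$, we find
\begin{equation}\label{compare}
|\E\la F\ra-\nu_1(F)|\le CN^{-1/2}\nu_1(|F|)+C/N.
\end{equation}

For the second interpolation, Gaussian integration by parts as in \cite[Section~1.6]{Tbook} gives, for a function $F$ of $n$ replicas,
\begin{equation}\label{smart}
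\frac d{ds}\nu_s(F)=\sum_{a<b\le n+2}\alpha_{a,b}\,\nu_s\big(F\epsilon^a\epsilon^b(\theta'(R^-_{a,b})-\theta'(q))\big).
\end{equation}
Here $\alpha_{a,b}=1$ for $b\le n$, $\alpha_{a,n+1}=-n$, $\alpha_{n+1,n+2}=n(n+1)/2$, and the other coefficients vanish. Thus $\sum|\alpha_{a,b}|=2n^2$. For $F\ge0$ and $s,s'\in[0,1]$, it follows that
\begin{equation}\label{pos}
\nu_s(F)\le e^{4n^2\theta'(1)}\nu_{s'}(F).
\end{equation}
By \eqref{compare}, also $\nu_1(F)\le2\E\la F\ra+C/N$ for bounded $F\geq0$ and large $N$. Under $\nu_0$, the spins $(\epsilon^\ell)$ are independent of $(\rho^\ell)$, and $\nu_0(\epsilon_{[k]})=q_k$.

\step2 We show that $V_k=O(1/N)$ for every $k$. Let $F=(\epsilon_{[k]}-q_k)X_k$. Then $\nu_0(F)=0$, and $V_k=\E\la F\ra+O(1/N)$ by site symmetry. Note that $\nu_0(|\epsilon_{[k]}-q_k|)=1-q_k^2$. Using \eqref{compare}--\eqref{pos} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{Vk}
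V_k\le2k^2\theta''(1)e^{4(k+2)^2\theta'(1)}(1-q_k^2)\sqrt{\nu_0(X_k^2)\nu_0(X_2^2)}+C\sqrt{V_k/N}+C/N.
\end{equation}
For $k=2$, we have $\nu_0(X_2^2)\le2e^{16\theta'(1)}V_2+C/N$ and
\[
1-q^2\le2\E\cosh^{-2}Y\le8e^{2\theta'(1)-2|h|}.
\]
Since $\theta'(1)\le\theta''(1)$ and $x\le e^{x-1}$, the first term on the right side of \eqref{Vk} is at most $\lambda V_2+C/N$, where
\[
\lambda=128\,\theta''(1)e^{82\theta''(1)-2|h|}\le e^{210\theta''(1)-1-2|h|}<1.
\]
Hence $V_2=O(1/N)$. For general $k$, \eqref{Vk} now reads $V_k\le C\sqrt{V_k/N}+C/N$, which proves the claim.

\step3 We expand $\E\la X_k\ra=\E\la\epsilon_{[k]}\ra-q_k+O(1/N)$. By two applications of \eqref{smart} and Step~2, the second derivative of $\nu_s(\epsilon_{[k]})$ is $O(1/N)$. Its first derivative at $s=0$ is $\gamma_k\nu_0(X_2)+O(1/N)$, where $\gamma_k$ does not depend on $N$ or $\xi$. Also, $\nu_0(X_2)=\E\la X_2\ra+O(1/N)$ by \eqref{compare} and \eqref{smart}. Therefore
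\[
\nu_1(\epsilon_{[k]})=q_k+\gamma_k\E\la X_2\ra+O(1/N).
\]

Now take $F=\epsilon_{[k]}$ in \eqref{row}. The average over $j$ is a fixed linear combination of the terms $\E_t\la\epsilon_{[k]}\epsilon^a\epsilon^b\epsilon^cR^-_{a,b,c}\ra$. Uniformly in $t$, $R^-_{a,b,c}$ converges in probability to $q_3$ if $a,b,c$ are distinct, and to $q_1$ otherwise. The law of $(\epsilon^\ell)$ converges to its law under $\nu_0$. So the limit of the average can be computed from two independent spins, in the field $Y$ and in an independent copy $Y'$. Joining these spins by a coupling $J$, we see that the limit equals
\begin{align*}
B_k&=\frac{d^3}{dJ^3}\Big|_{J=0}\E f_k\big(Y+\operatorname{artanh}(\tanh J\tanh Y')\big)\\
&=q_3\E f_k'''(Y)-2(q_1-q_3)\E f_k'(Y),\qquad f_k=\tanh^k.
\end{align*}
Altogether,
\begin{equation}\label{shift}
\E\la X_k\ra-\gamma_k\E\la X_2\ra=\frac{\kappa_3\beta_2^3B_k+o(1)}{3\sqrt N}.
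\end{equation}

\step4 Gaussian integration by parts gives $B_k=\E[P(Y)\tanh^kY]$ for all $k\ge0$, where $P$ is a polynomial. It has degree three because $q_3\ne0$, and $B_0=0$. A finite signed measure on $[-1,1]$ is determined by its moments, so $B_k\ne0$ for some $k\ge1$. Let $n=\max\{k,2\}$. By the Cauchy--Schwarz inequality and Step~2,
\[
|\E\la X_j\ra_\xi-\E\la X_j\ra_g|\le C\sqrt{d_{N,n}/N},\qquad j\in\{2,k\}.
\]
Subtracting \eqref{shift} for $g$ from \eqref{shift} for $\xi$ gives $|\kappa_3\beta_2^3B_k|\le C\sqrt{d_{N,n}}+o(1)$.
\end{proof}

\section{Approximate integration by parts and replacement}\label{sec:IBP}

The estimates in this section are forms of Lindeberg's method; compare \cite{CH,Cha,AC,Chen}. Write $\partial_\bi$ for the derivative in $\xi_\bi$. A family of functions $f$ of the couplings is \emph{regular} if
\[
|\partial_\bi^jf|\le C|b_\bi|^j,\qquad j=1,2,3,
\]
for all $\bi$ and all large $N$. If the functions $K_\omega$ are regular, then so is $\log\sum_\omega e^{K_\omega}$. If in addition the $f_\omega$ are regular and uniformly bounded, then $\sum_\omega f_\omega e^{K_\omega}/\sum_\omega e^{K_\omega}$ is regular. For fixed $N$, every function to which we apply these estimates is a Lipschitz function of finitely many linear forms in the couplings, and these forms converge in $L^2$. Infinite index sets can therefore be treated by truncation.

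\begin{lem}\label{lem:IBP}
Let $\J$ be a set of indices, and put $B=\sum_{\bi\in\J}b_\bi^2$. The following statements hold uniformly over regular families.

{\rm(a)} $\sum_{\bi\in\J}b_\bi(\E\xi_\bi f_\bi-\E\partial_\bi f_\bi)=o(B)$.

{\rm(b)} Replacing the couplings in $\J$ by independent standard Gaussians changes $\E f$ by $o(B)$. Replacing them by zero changes it by $O(B)$.
\end{lem}

\begin{proof}
Regard $f$ as a function of one coupling $x$, and put $b=|b_\bi|$ and $r(x)=\min\{1,b|x|\}$. Taylor's formula gives
\begin{gather*}
|f'(x)-f'(0)|\le Cb\,r(x),\qquad|f(x)-f(0)-xf'(0)|\le Cb|x|\,r(x),\\
|f(x)-f(0)-xf'(0)-\tfrac12x^2f''(0)|\le Cb^2x^2r(x).
\end{gather*}
Since $\max_\bi|b_\bi|\to0$, we have $\E(1+\xi^2)r(\xi)\to0$ uniformly in $\bi$, and likewise for $g$. Part (a) follows from the first two bounds. Part (b) follows from the last two, on replacing the couplings one at a time.
\end{proof}

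The last lemma uses a mixture of laws, as in \cite{Pei}.

\begin{lem}\label{lem:mix}
Suppose that $\E\xi^4<\infty$. Let $\E_t$ refer to independent couplings with law $t\operatorname{Law}(\xi)+(1-t)\operatorname{Law}(g)$ on $\J$ and $\operatorname{Law}(\xi)$ elsewhere. Uniformly in $t\in[0,1]$ and $F:\Sigma_N^n\to[-1,1]$,
\[
\frac d{dt}\E_t\la F\ra=\sum_{\bi\in\J}\Big(\frac{\kappa_3}6b_\bi^3\,\E_t\la\D_\bi^3F\ra+\frac{\kappa_4}{24}b_\bi^4\,\E_t\la\D_\bi^4F\ra\Big)+o\Big(\sum_{\bi\in\J}b_\bi^4\Big).
\]
\end{lem}

\begin{proof}
Let $f_\bi(x)$ be $\E_t\la F\ra$ with $\xi_\bi$ set to $x$. The derivative in $t$ equals $\sum_\J(\E f_\bi(\xi)-\E f_\bi(g))$, and $|f_\bi^{(j)}|\le C|b_\bi|^j$ for $j\le5$. The remainder in the fourth-order Taylor expansion of $f_\bi$ is at most $Cb_\bi^4x^4\min\{1,|b_\bi x|\}$. Hence
\[
\E f_\bi(\xi)-\E f_\bi(g)=\frac{\kappa_3}6f_\bi'''(0)+\frac{\kappa_4}{24}f_\bi^{(4)}(0)+o(b_\bi^4).
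\]
The mixed law has mean zero and variance one. So $f_\bi^{(j)}(0)=b_\bi^j\E_t\la\D_\bi^jF\ra+O(|b_\bi|^5)$ for $j=3,4$, and summing over $\J$ proves the lemma.
\end{proof}

\end{document}
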